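\documentclass[reprint,onecolumn,notitlepage,aps,a4paper,nofootinbib]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\od}{\mathrm{odd}}

\begin{document}

\title{Omnigenity and symmetry of magnetohydrostatic equilibria with a null axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A magnetic field is omnigenous if its trapped particles have no average drift across the flux surfaces. It has been asked whether a scalar-pressure equilibrium can be exactly omnigenous without being axisymmetric. This question is settled for analytic equilibria whose field vanishes on a non-degenerate magnetic axis. If the axis is a closed curve in Euclidean space, omnigenity forces axisymmetry. The result includes fields with closed lines, for which the classical reduction of omnigenity to quasi-symmetry is unavailable, and it extends the Garren--Boozer rigidity theorem to this class. In a periodic cylinder the answer is the opposite: there are analytic omnigenous equilibria with no continuous symmetry and no plane of reflection.
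\end{abstract}

\maketitle

\section{Introduction}

A magnetohydrostatic equilibrium on a connected open subset of $\R^3$ is a smooth vector field $B$ and a smooth pressure $p$ satisfying
\begin{equation}\label{eq:MHS}
J\times B=\nabla p,\qquad J=\nabla\times B,\qquad \nabla\cdot B=0 .
\end{equation}
Nested toroidal pressure surfaces confine the field lines. They need not confine particles, because a particle trapped in a well of $|B|$ drifts from one line to another. The condition that this drift stay on a pressure surface is called omnigenity \cite{HM,CS,Parra}.

\begin{definition}
A \emph{bounce segment at level $h$} is a compact arc of a field line on a regular pressure surface such that $|B|<h$ in its interior, while $|B|=h$ and $B\cdot\nabla|B|\neq0$ at both ends. It continues, at the same level, to the neighbouring lines of the surface. The equilibrium is \emph{omnigenous} on the surface if
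\[\int\sqrt{h-|B|}\;d\ell\]
is constant along every such family of segments. Here $\ell$ is arclength.
\end{definition}

One source of omnigenity is a \emph{weak quasi-symmetry} \cite{RHB}: a divergence-free field $u$ with $u\cdot\nabla|B|=0$, such that $B\times u$ is the gradient of a regular label of the surfaces. Its flow preserves $B$ and $|B|$, and hence the integral above. The quasi-symmetry is \emph{strong} if also $\Lie_uB^\flat=0$ \cite{BKM}.

Non-symmetric solutions of \eqref{eq:MHS} with nested pressure surfaces were recently found by G\'omez-Serrano, Liehr and Taylor \cite{GLT} and by Landreman \cite{Landreman}, contrary to Grad's conjecture \cite{Grad}. On the other hand, Zhang \cite{Zhang}, Li \cite{Li} and Rudolph \cite{Rudolph} have given computer-assisted proofs of the Garren--Boozer conjecture \cite{GB}: a nowhere vanishing toroidal equilibrium with nested surfaces which is quasi-symmetric, in the strong sense or in Boozer angles, is axisymmetric. For analytic fields whose strength is constant along field lines, see also \cite{PSS}. Whether non-axisymmetric equilibria can be exactly \emph{omnigenous} is asked in \cite[Sec.~4]{Landreman}, and \cite[Sec.~1.5]{Li} notes that the rigidity of quasi-symmetry does not decide it.

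Cary and Shasharina \cite{CS} observed that an analytic omnigenous field is quasi-symmetric on a surface with dense field lines. Their argument does not apply when all lines are closed, as happens in some of the new equilibria. Moreover, the Garren--Boozer theorems assume that $B\ne0$ on the axis. The formulation of Grad's conjecture in \cite{CDG} allows $B$ to vanish there, and the fields of \cite{GLT} do so. This paper concerns such equilibria.

\begin{definition}
A \emph{null axis} is a smoothly embedded closed curve $\Gamma$ on which $B=0$ and on whose normal planes $\Hess p$ is definite.
\end{definition}

The level sets of $p$ near a null axis are nested tori. The main result is the following.

\begin{theorem}\label{thm:main}
Let $(B,p)$ be an equilibrium with a null axis $\Gamma\subset\R^3$, omnigenous on the pressure surfaces near $\Gamma$.
\begin{enumerate}
\item If the field lines near $\Gamma$ are closed, then $\Gamma$ is a round circle. If $K$ generates the rotations preserving this circle, then $[K,B]$ and $K\cdot\nabla p$ vanish to infinite order on $\Gamma$.
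\item If $(B,p)$ is real-analytic then, whether or not its lines are closed, $\Gamma$ is a round circle and $[K,B]=0$, $K\cdot\nabla p=0$ everywhere.
\end{enumerate}
\end{theorem}

\begin{corollary}
An analytic weakly quasi-symmetric equilibrium with a null axis in $\R^3$ is axisymmetric.
\end{corollary}

The formulation in \cite{CDG} also admits cylindrical domains, where the axis may be straight. There the conclusion fails.

\begin{proposition}\label{prop:cylinder}
On $\R^2\times\R/2\pi\mathbb Z$ there are analytic equilibria with a null axis and nested pressure tori which are weakly quasi-symmetric, hence omnigenous, and which are preserved by no non-zero Killing field and no plane reflection.
\end{proposition}

The paper is arranged as follows. In Sec.~\ref{sec:setup}, an equilibrium with closed lines is written as a family of planar flows with common bounce times. The first part of Thm.~\ref{thm:main} is proved in Sec.~\ref{sec:ell} for elliptical cross-sections and in Sec.~\ref{sec:circ} for circular ones. Some non-symmetric perturbations preserve the bounce times to first order, and the main work is to show that they are obstructed by their interaction with lower-order terms, or with themselves. Sec.~\ref{sec:shear} completes the proof of the second part. Prop.~\ref{prop:cylinder} is proved in Sec.~\ref{sec:cyl}, and Sec.~\ref{sec:discuss} states what remains open. The Gaussian integrals used in Sec.~\ref{sec:ell} are evaluated in the appendix.

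\section{Coordinates and bounce times near a null axis}\label{sec:setup}

This section collects the structure used in all cases. Vector fields act on functions as derivations. We put
\[G=|B|^2,\qquad E=p|_\Gamma-p,\qquad \Pi=E-\tfrac12G,\]
so that force balance reads $B\cdot\nabla B=-\nabla\Pi$.

\subsection{Flux-coordinates}

Let $e_3$ be the unit tangent of $\Gamma$ and $A=DB$ at a point of $\Gamma$. Differentiating \eqref{eq:MHS} gives $(\Hess p)v=J\times Av$. Hence $J$ is a non-zero multiple of $e_3$. Since $Ae_3=0$ and the antisymmetric part of $A$ is $\frac12J\times{}$, the image of $A$ lies in the normal plane. In normal coordinates $(x,y)$ with $r^2=x^2+y^2$, it follows that
\[B=\nabla^\perp\psi_2+O(r^2),\qquad E=(\Delta\psi_2)\psi_2+O(r^3),\qquad \nabla^\perp=(-\partial_y,\partial_x),\]
for a definite quadratic form $\psi_2$. Replacing $B$ by $-B$ if necessary, we take $\psi_2$ positive.

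Although $B$ vanishes on $\Gamma$, this curve is a periodic orbit of $J$, and $[J,B]=0$ by \eqref{eq:MHS}. We may therefore use the near-axis Hamada coordinates of \cite{BDM}, in the form given in \cite[Sec.~V\,B]{PDP}.

\begin{proposition}[\cite{BDM,PDP}]\label{prop:hamada}
Let $J,B$ be commuting divergence-free fields with $J\times B=\nabla p$, and let $\Gamma$ be a periodic orbit of $J$ on which $p$ has a Morse--Bott extremum. Then a tube about $\Gamma$ is diffeomorphic to $D^2\times S^1$ in such a way that $p$ is a radial function on $D^2$ and $J,B$ are combinations of $\partial_\vartheta,\partial_\varphi$ whose coefficients are smooth functions of $p$. Here $\vartheta$ is the polar angle of $D^2$ and $\varphi\in S^1$.
\end{proposition}

Thus
\begin{equation}\label{eq:freq}
B=\nu_1(p)\partial_\vartheta+\nu_2(p)\partial_\varphi,\qquad \nu_1|_\Gamma\ne0,\quad \nu_2|_\Gamma=0 .
\end{equation}
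The lines near $\Gamma$ are all closed if and only if $\nu_2$ vanishes near $\Gamma$.

\subsection{Bounce times}

The next lemma is the usual Abel inversion \cite{CS}. The time of the flow of $B$ is denoted by $t$.

\begin{lemma}\label{lem:abel}
On an omnigenous surface, $Y=JG/BG$ has the same value at both ends of each bounce segment, and the duration of a bounce segment is constant along its family. If the lines are closed and $G$ has finitely many critical points on each, the distribution of $G$ with respect to $dt$ is locally independent of the line.
\end{lemma}

\begin{proof}
Extend a given segment to a slightly higher level $h_1$. Let $m$ be the image of the signed measure $(J|B|)\,dt$ on the extended segment under $|B|$. For almost every $h<h_1$, the part where $|B|\le h$ is a finite union of bounce segments. Differentiating their integrals along $J$ gives
\[\int\partial_b\big(b\,(h-b)_+^{1/2}\big)\,dm(b)=0 .\]
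That is, the convolution of the distribution $b\,m'$ with $b_+^{1/2}$ vanishes on $(-\infty,h_1)$. By Abel inversion $m=0$ there. At the original level the density of $m$ is a non-zero multiple of the difference of the two end values of $Y$. Up to sign, this difference is also the derivative of the duration along $J$.

On a closed line the same argument applies with $h_1=\max|B|$, and $m$ has no atom at $h_1$. So $m=0$, which is the last assertion.
\end{proof}

\subsection{Closed lines as a family of planar flows}\label{sec:planar}

Until the end of Sec.~\ref{sec:circ} we assume the hypotheses of Thm.~\ref{thm:main}(1). The discs $\varphi=\text{const}$ are then unions of field lines, and they meet $\Gamma$ orthogonally. We label them by the arclength $s$ on $\Gamma$ and write a dot for $\partial_s$.

Let $\rho(s)\ge1$ be the ratio of the eigenvalues of $\psi_2$. Where $\rho>1$, the function $G$ has four non-degenerate critical points on each small line, and $\max G/\min G$ tends to $\rho$ at the axis. By Lem.~\ref{lem:abel}, $\rho$ is locally constant there, so it is constant on $\Gamma$. The frequency $\nu_1|_\Gamma$ is also constant. After scaling $B$ we may choose an orthonormal frame along $\Gamma$ such that
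\[\psi_2=\tfrac12(x^2+\rho y^2),\qquad \dot e_1=\Omega e_2+k_1e_3,\quad \dot e_2=-\Omega e_1+k_2e_3,\quad \dot e_3=-k_1e_1-k_2e_2 .\]
The frame is periodic after at most two circuits. The curvature of $\Gamma$ is $|k|$, which is not identically zero.

Parametrise the discs by
\[\mathbf X=\Gamma(s)+xe_1+ye_2+\zeta(x,y,s)e_3 .\]
A subscript $j$ on a function denotes its homogeneous Taylor part of degree $j$ in $(x,y)$. ``Even'' and ``odd'' parts always refer to $y\mapsto-y$. We use the operators
\[T=x\partial_y-\rho y\partial_x,\qquad R=x\partial_y-y\partial_x,\qquad D=x\partial_x+\rho y\partial_y .\]
Replacing $\varphi$ by $\varphi+f(p,\varphi)$, we can successively add arbitrary multiples of $\psi_2^j$ to $\zeta_{2j}$. By Borel's lemma we may thus assume that each $\zeta_j$ has zero average along $T$. On such polynomials $T$ is invertible.

The volume form is $w\,dx\,dy\,ds$, where
\begin{equation}\label{eq:w}
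w=1+k_1x+k_2y+\dot\zeta-\Omega R\zeta+\zeta\,k\cdot\nabla\zeta .
\end{equation}
Here and below in this setting, $\nabla$ acts in $(x,y)$. Take the scalar products of $B^2\mathbf X=-\operatorname{grad}\Pi$ with the three coordinate vectors and eliminate $B^2x$ and $B^2y$. This gives
\begin{equation}\label{eq:zeta}
w\,B^2\zeta+\zeta\,k\cdot\nabla\Pi=\Omega R\Pi-\dot\Pi .
\end{equation}
Since $\Pi_2=\rho r^2/2$, we obtain $\zeta_2=0$, and so $w_2=0$.

On each disc $wB=\nabla^\perp\psi$ for a stream function $\psi=\psi_2+O(r^3)$, and $E$ is a function of $\psi$. Write
\[\Psi=\frac{E}{1+\rho}\sim\psi+\sum_{j\ge4}c_j(s)(2\psi)^{j/2},\qquad c_j=0\ \text{ for odd }j .\]
The metric of the disc is $dx^2+dy^2+d\zeta^2$. Pulling back $\iota_BdB^\flat=-dE$ gives
\begin{equation}\label{eq:GS}
\Div\frac{\nabla\psi}{w}=(1+\rho)\,w\,\Psi'(\psi),\qquad G=\frac{|\nabla\psi|^2}{w^2},
\end{equation}
with relative errors $O(r^{2n-2})$ when $\zeta=O(r^n)$. Assign \emph{weight} $j-2$ to $c_j$ and the coefficients of $\psi_j$, and weight $j$ to the coefficients of $w_j$. We use \eqref{eq:GS} only in weights at most $3$, or at most $2n-4$ when $\zeta=O(r^n)$, so these errors never enter.

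\begin{lemma}\label{lem:twist}
Suppose that $k$ and $\psi_3$ are independent of $s$. Then $Z=T^{-2}R\Pi_3$ and $RZ$ are linearly independent, and
\begin{equation}\label{eq:w3}
\dot w_3=\ddot\Omega\,Z-2\Omega\dot\Omega\,RZ .
\end{equation}
If moreover $\alpha_1\ddot\Omega+\alpha_2\Omega\dot\Omega=0$ for constants $(\alpha_1,\alpha_2)\neq0$, then $\Gamma$ is a circle and $\Omega=0$.
\end{lemma}

\begin{proof}
Equation \eqref{eq:zeta} gives $\zeta_3=\Omega Z$, and \eqref{eq:w3} follows from \eqref{eq:w}.

Suppose $\Pi_3=0$. The quadratic part $B_2$ of $(Bx,By)$ then satisfies $TB_2+AB_2=0$. The eigenvalues of $T$ on quadratics are $0,\pm2i\sqrt\rho$ and those of $A$ on the normal plane are $\pm i\sqrt\rho$, so $B_2=0$. Then $\Div(wB)=0$ forces $k=0$, which is false. So $\Pi_3\ne0$. As $R$ has no real eigenvalue on cubics, $Z$ and $RZ$ are independent.

Finally, $\alpha_1\dot\Omega+\alpha_2\Omega^2/2$ is constant. A periodic solution of such an equation is constant. So $\Gamma$ has constant curvature and constant torsion $\Omega$, and being closed it is a circle.
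\end{proof}

Once $\Omega=0$ and $k$ is constant, the frame is carried by the rotations preserving $\Gamma$. The following lemma organises the higher orders.

\begin{lemma}\label{lem:book}
Suppose that $\Omega=0$ and that $k,\psi_3$ are constant. If every $(\psi_j,c_j)$ is independent of $s$, the conclusion of Thm.~\ref{thm:main}(1) holds. Otherwise let $n\ge4$ be the first degree at which this fails. Then $\zeta=O(r^n)$.

Suppose further that $\psi^\od=O(r^m)$ with $3\le m\le n$, that $N\le n+m-2$, and that $\dot\psi_j^\ev=0=\dot c_j$ for $j<N$. Then $\dot w^\ev=O(r^{N-1})$.
\end{lemma}

\begin{proof}
The polynomial $\Pi_j$ involves only coefficients of weight at most $j-2$. Induction in \eqref{eq:w} and \eqref{eq:zeta} gives $T^2\zeta_j=0$, hence $\zeta_j=0$, for $j<n$. If there is no such $n$, then $\zeta$ is flat and the Taylor series of $B$ and $p$ in the frame are constant.

If $m=3$, the last claim follows from $\dot w=O(r^n)$. If $m\ge4$, then $k_2=0$ by \eqref{eq:GS}, and the left side of \eqref{eq:zeta} preserves parity up to relative order $m-2$. Also, a term of $\dot\Pi^\ev$ in which an odd coefficient is differentiated contains a second odd coefficient, so it has degree at least $n+m-2$. Induction on $j<N$ therefore gives $\dot\Pi_j^\ev=0$ and $\zeta_j^\ev=0$. Now use \eqref{eq:w}.
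\end{proof}

\section{Closed lines with elliptical cross-sections}\label{sec:ell}

In this section Thm.~\ref{thm:main}(1) is proved for $\rho>1$. We first encode the bounce times in Gaussian integrals. We then show that the axis is a circle, and finally treat the higher orders.

\subsection{Invariants of the wells}

On a small field line, $G$ has two minima near the $x$-axis and two maxima near the $y$-axis. Given $v_1,v_2>0$, define $\lambda,\mu$ by
\[\lambda\psi_2+\tfrac12\mu G_2=\frac{x^2}{2v_1}+\frac{y^2}{2v_2}.\]
Expand
\[\mathcal Z=\int_{x>0}e^{-\lambda\Psi-\mu G/2}\,\Psi'(\psi)\,w\,dx\,dy\]
formally about this Gaussian, and let $\mathcal Z_N$ be the part of weight $N-2$. It is a finite sum of Gaussian integrals of polynomials. As a polynomial in the Taylor coefficients of the flow, it is invariant under $y\mapsto-y$.

By homogeneity we may set $v_1=1$ and $v_2=\tau$. Let $\langle\cdot\rangle$ be the Gaussian average over $x>0$, and put
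\[I_N(\tau)=-\rho(\rho-1)\tau\,\frac{\mathcal Z_N}{\mathcal Z_2\langle x^{N-2}\rangle}.\]
This is a Laurent polynomial in $\tau$.

\begin{lemma}\label{lem:inv}
The following are independent of $s$:
\begin{enumerate}
\item the four critical values of $G$ on a line, as functions of $\Psi$;
\item the coefficient of $\tau^i$ in $I_N$, for $i\le(N-1)/2$ if $N$ is odd, and for all $i$ if $N$ is even;
\item the same coefficients with the roles of $x$ and $y$ exchanged, provided that $N$ is even or that the two maximum values differ at cubic order.
\end{enumerate}
\end{lemma}

\begin{proof}
The density of the distribution of $G$ on a line is unbounded exactly at the critical values. So (1) follows from Lem.~\ref{lem:abel} and continuity.

The measure in $\mathcal Z$ is $d\Psi\,dt$. Let $U,V$ be the linear combinations of $\Psi,G$ with quadratic parts $x^2,y^2$. By Lem.~\ref{lem:abel}, the image of this measure under $(U,V)$, restricted to the well about the positive $x$-axis, is independent of $s$.

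Rescale $(x,y)$ by $\epsilon$ and Taylor expand a test function of $(U,V)$. The coefficient of $\epsilon^{N-2}$ in the image measure is a finite combination of the distributions
\[\frac{U_+^{a-1}}{(a-1)!}\,\frac{V_+^{b-1}}{(b-1)!},\qquad a=\frac{N+1}2-i,\quad b=i-\frac12,\]
with factorials defined by the gamma function. Its Laplace transform is $\mathcal Z_N$, and the displayed term gives the power $\tau^i$ in $I_N$. The terms for which $a$ is not a non-positive integer are linearly independent in any sector about $\{V=0,\,U>0\}$. This proves (2).

If $N$ is even, $\mathcal Z_N$ is half of the integral over the whole plane, so (3) follows from (2). If the maxima are distinct, then near a maximum value $M$ the density of $G$ is $(M-G)_+^{-1/2}f_1(G)+f_2(G)$ with $f_1,f_2$ smooth. The Taylor series of $f_1$ at $M$ is therefore independent of $s$. This series determines the coefficients of the finite combinations above, now taken about the $y$-axis.
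\end{proof}

We next list the variations of $I_N$ among solutions of \eqref{eq:GS}. Put
\[H_n=\frac1n\operatorname{Im}(x+iy)^n,\qquad \Sigma=x^2y+\tfrac12\rho y^3 .\]
By \eqref{eq:GS}, the odd cubic part of the stream function is
\[\psi_3^\od=k_2\Sigma+\beta H_3\]
for some $\beta(s)$. Let $F_N$ be the variation of $I_N$ caused by adding $\operatorname{Re}(x+iy)^N/(N-1)$ to $\psi_N$. Its constant term is $N-1$. The \emph{reduction} of a power series $F$ in $\tau$ is the pair of coefficients of $\tau$ and $\tau^2$ in $F-F(0)F_N/(N-1)$. It does not depend on the harmonic part of $\psi_N$.

\begin{lemma}\label{lem:var}
The variations below contain no negative powers of $\tau$. The formulae hold for every positive $\rho\ne1$.
\begin{enumerate}
\item[(a)] An even variation $(\eta,c)$ of $(\psi_N,c_N)$, with all lower weights and $w$ fixed, changes $I_N$ by
\[eF_N+\tfrac12cN\rho(N-4+2\rho)\tau+O(\tau^2),\qquad e=(N-1)\eta(1,0)-c .\]
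If its first two coefficients vanish, then $\eta=0$ and $c=0$.
\item[(b)] The variation $x$ of $w_1$ changes $I_3$ by a series whose reduction has first entry $\rho^2$. The variations $x^3$ and $xy^2$ of $w_3$ change $I_5$ by series with the linearly independent reductions
\[(\rho^2+2\rho,\,-6\rho^2),\qquad(-1,\,3\rho).\]
\item[(c)] Let $N=n+m-2$. The mixed second variation of $I_N$ in the directions $H_n$ and $H_m$, at fixed $c_N$, has a reduction with first entry
\[-\frac{(n-1)(n-2)(m-1)(m-2)}{\rho(\rho-1)} .\]
\item[(d)] Let $n\ge4$ be even and $a=n-2$. The mixed second variations of $I_{n+1}$ in $H_n$ and $k_2$, and in $H_n$ and $\beta$, have respective reductions
\begin{align*}
&\frac1{\rho-1}\Big(-(\rho+a)^2,\ \tfrac{a+1}2\big[7\rho^2+(7a-6)\rho+(a-1)(a-2)\big]\Big),\\
&\frac{-(a+1)}{3\rho(\rho-1)}\Big(6a,\ 18\rho^2-12(a+1)\rho-(3a+1)(a-2)\Big).
\end{align*}
For $\rho>1$ these are linearly independent.
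\end{enumerate}
\end{lemma}

The proof is in App.~\ref{app}.

\subsection{The axis is a circle}

\begin{lemma}\label{lem:cubic}
The vector $k$ and the cubic $\psi_3$ are independent of $s$.
\end{lemma}

\begin{proof}
By Lem.~\ref{lem:inv}(2) and Lem.~\ref{lem:var}(a,b) with $N=3$, both $k_1$ and $\psi_3^\ev$ are constant. On the $y$-axis the cubic part of $G-2\rho\Psi$ is $-\frac43\rho\beta y^3$. Hence $\beta$ is constant by Lem.~\ref{lem:inv}(1), and the maxima differ at cubic order exactly when $\beta\ne0$. In that case we exchange the axes and find that $k_2$ is constant.

Let $\beta=0$. The quartic terms of the critical values are invariant under $y\mapsto-y$, so they contain no product of an even and an odd cubic coefficient. Their dependence on $k_2^2$ can be read from the exact Solov'ev solution \cite{Solovev}
\[w=1+k_2y,\qquad \Psi=\psi=\tfrac12x^2w^2+\tfrac12\rho\big(y+\tfrac12k_2y^2\big)^2 .\]
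For it, the maximum of $G$ is exactly $2\rho\Psi$, and the minimum is $2\Psi-k_2^2(2\Psi)^2/(\rho-1)+O(\Psi^3)$.

The remaining freedom is a variation $(\eta,c)$ as in Lem.~\ref{lem:var}(a), with $\Delta\eta=8(1+\rho)c\psi_2$. This equation gives $3\eta(0,1)-\rho^2c=3\eta(1,0)-c=e$. The variation therefore changes the maximum by $2e(2\Psi)^2/\rho$ and the minimum by $2e(2\Psi)^2$. Constancy of the maximum gives $e=0$. Constancy of the minimum then gives $k_2\dot k_2=0$.
\end{proof}

\begin{proposition}
The axis is a circle and $\Omega=0$.
\end{proposition}

\begin{proof}
By Lem.~\ref{lem:var}(a) with $N=4$, we have $\dot c_4=0$ and $\dot\psi_4=g(s)H_4$ for some function $g$. The reduction of $\dot I_5$ vanishes. It is the sum of the contribution of $\dot w_3^\ev$, given by Lem.~\ref{lem:var}(b), and $g$ times a constant vector, given by Lem.~\ref{lem:var}(d) with $a=2$. We derive a relation $\alpha_1\ddot\Omega+\alpha_2\Omega\dot\Omega=0$ in each of three cases. Lem.~\ref{lem:twist} then finishes the proof.

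If $\beta\ne0$, the same condition with the axes exchanged determines $\dot w_3^\od$. Hence $\dot w_3$ is $g$ times a fixed cubic. Some linear functional annihilates this cubic but not both $Z$ and $RZ$. Apply it to \eqref{eq:w3}.

If $\beta=k_2=0$, the constant vector is zero, so $\dot w_3^\ev=0$. Here $\Pi_3$ is even, $Z$ is odd and $RZ$ is even. Hence $\Omega\dot\Omega=0$.

If $\beta=0\ne k_2$, then $\Pi_3^\od=k_2\rho y^3/2$. Since $T^2(2x^3+3\rho xy^2)=-9\rho^2xy^2$, the part $Z^\ev$ is a non-zero multiple of $2x^3+3\rho xy^2$. The vectors multiplying $\ddot\Omega$ and $g$ are thus non-zero multiples of
\[(2\rho+1,\,-3\rho)\qquad\text{and}\qquad\big(-(\rho+2)^2,\ \tfrac32\rho(7\rho+8)\big).\]
Their determinant is $\frac92\rho^2(4\rho+5)\neq0$. Eliminating $g$ gives the relation with $\alpha_1\ne0$.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:main}(1) for $\rho>1$}

Suppose that the degree $n$ of Lem.~\ref{lem:book} exists. By Lem.~\ref{lem:var}(a), $\dot c_n=0$ and $\dot\psi_n=gH_n$ with $g\not\equiv0$. If $n$ were odd, then $H_n(0,1)\neq0$ and the maximum values of $G$ would vary. So $n$ is even.

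Let $m\le n$ be the first degree with $\psi_m^\od\not\equiv0$. Consider $N\le n+m-2$, and assume that $\dot\psi_j^\ev$ and $\dot c_j$ vanish for $j<N$. By Lem.~\ref{lem:book}, the only even coefficients which can contribute a derivative to $\dot I_N$ are those of $(\psi_N,c_N)$. An odd coefficient with non-zero derivative has weight at least $n-2$, and it must be multiplied by another odd coefficient, of weight at least $m-2$. The same count applies to the even part of \eqref{eq:GS}.

For $N<n+m-2$, then, $\dot I_N$ is a variation of the type in Lem.~\ref{lem:var}(a), and so $\dot\psi_N^\ev=0=\dot c_N$. By induction we reach $N=n+m-2$, where exactly one mixed second variation also enters.

\emph{Case $m=3$.} Here $N$ is odd, so $c_N=0$. The reduction of $\dot I_N$ is $g$ times the combination of the two vectors in Lem.~\ref{lem:var}(d) with coefficients $(k_2,\beta)\ne0$. It is non-zero, contradicting Lem.~\ref{lem:inv}.

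\emph{Case $m\ge4$.} By \eqref{eq:GS}, $\psi_m^\od=fH_m$. Either $f$ is a non-zero constant, or $m=n$ and $\dot f=g$. In both cases $fg\neq0$ at some $s$. Lem.~\ref{lem:var}(a,c) gives
\begin{equation}\label{eq:last}
\tfrac12\dot c_N\,N\rho^2(\rho-1)(N-4+2\rho)=fg\,(n-1)(n-2)(m-1)(m-2).
\end{equation}
If $m$ is odd then $c_N=0$, a contradiction.

If $m$ is even, we may exchange the axes. To restore the normalisation of $\psi_2$ we divide $\psi$ by $\rho$. This replaces $(\rho,\dot c_N,fg)$ by $(\rho^{-1},\rho^{N/2-1}\dot c_N,\pm\rho^{-2}fg)$. Comparing absolute values in the two versions of \eqref{eq:last} yields
\[N-4+2\rho=\rho^{N/2-5}\big((N-4)\rho+2\big).\]
For $\rho>1$ the left side is larger when $N=6$ or $8$, and smaller when $N\ge10$. This contradiction completes the proof. \qed

\section{Closed lines with circular cross-sections}\label{sec:circ}

Here we prove Thm.~\ref{thm:main}(1) for $\rho=1$. The wells now arise at cubic order. We use the coordinates $\epsilon=\sqrt{2\Psi}$ and the polar angle $\theta$ of $(x,y)$, and write
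\[G-2\Psi\sim\sum_{j\ge3}\epsilon^jQ_j(\theta,s).\]
A prime denotes $\partial_\theta$.

By \eqref{eq:GS}, a variation $(\eta,c,\sigma)$ of $(\psi_N,c_N,w_{N-2})$, with lower weights fixed, satisfies $\Delta\eta=2Ncr^{N-2}+(N+2)\sigma$. It changes $Q_N$ by the value of $2(N-1)\eta-2c-2\sigma$ at $r=1$. Thus a harmonic $\eta$, the constant $c$, and $\sigma=r^{N-2}\cos(l\theta+\theta_0)$ contribute respectively
\begin{equation}\label{eq:resp}
2(N-1)\eta|_{r=1},\qquad \frac{2(N-2)}Nc,\qquad \frac{2(N-2+l^2)}{N^2-l^2}\cos(l\theta+\theta_0).
\end{equation}
In particular $Q_3=2\operatorname{Re}(a_1e^{i\theta}+a_3e^{3i\theta})$ with $|a_1|=|k|/4$.

\begin{lemma}
The curvature of $\Gamma$ is constant, and $\psi_3$ is constant in the Frenet frame.
\end{lemma}

\begin{proof}
Where $k\neq0$, Lem.~\ref{lem:abel} shows that the averages of the powers of $Q_3$ are locally constant. Put $\xi_1=|a_1|^2$, $\xi_2=|a_3|^2$ and $\xi_3=2\operatorname{Re}(a_1^3\bar a_3)$. With $\xi=\xi_1+\xi_2$, the averages of $Q_3^2$, $Q_3^4$ and $Q_3^6$ are
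\[2\xi,\qquad 6\xi^2+12\xi_1\xi_2+4\xi_3,\qquad 20\xi^3+120\,\xi\xi_1\xi_2+30\xi_3(\xi+\xi_2).\]
Eliminating $\xi_1$ and $\xi_3$ leaves a cubic equation for $\xi_2$ with leading coefficient $90$. So the $\xi_i$ are locally constant, and by connectedness they are constant on $\Gamma$. In the Frenet frame $a_1$ is then a non-zero real constant. Since $|a_3|$ and $\operatorname{Re}a_3$ are constant, so is $a_3$.
\end{proof}

We use the Frenet frame from now on, so that $k_2=0$. Since $T=R$, equation \eqref{eq:w3} becomes
\begin{equation}\label{eq:w3circ}
\dot w_3=\ddot\Omega\,R^{-1}\Pi_3-2\Omega\dot\Omega\,\Pi_3,\qquad
\Pi_3=2r^3\operatorname{Re}\big(\tfrac34a_1e^{i\theta}-\tfrac14a_3e^{3i\theta}\big).
\end{equation}
Along a line, $dt=(1+O(\epsilon))\,d\theta$. The coefficient of $\epsilon^i$ in this factor has weight $i$, whereas in $(G-2\Psi)/\epsilon^3$ it has weight $i+1$. The factor therefore does not affect the leading variations of bounce times computed below.

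\subsection{When $Q_3$ is not even}

\begin{lemma}\label{lem:luroth}
Suppose that $Q_3$ is not even, and that all coefficients of weight less than $N-2$ are constant. Then $\dot Q_N=(P(Q_3))'$ for a polynomial $P$.
\end{lemma}

\begin{proof}
Take a family of intervals $[\theta_1(h),\theta_2(h)]$ which are components of $\{Q_3\le h\}$, for regular values $h$ in the range of $Q_3$. At leading order, constancy of the bounce time says that $\dot Q_N/Q_3'$ has equal values at the two ends.

The rational functions of $z=e^{i\theta}$ with this property form a field containing $Q_3$ but not $z$. By L\"uroth's theorem it is generated by one function $F$, of degree at least two. The set $\{0,\infty\}$ of poles of $Q_3$ is a union of fibres of $F$.

If it is two fibres, we may take $F=z^l$, which is impossible as $a_1\ne0$. So we may take $F$ to be a Laurent polynomial, with poles of equal order $1$ or $3$ at $0$ and $\infty$. Order $1$ would make $\theta_1+\theta_2$ constant, so $Q_3$ would be invariant under a reflection. That reflection would preserve the first harmonic $\cos\theta$, making $Q_3$ even. Hence the order is $3$, and $Q_3$ generates the field.

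It follows that $\dot Q_N=P_1(Q_3)Q_3'$ with $P_1$ rational. A finite pole of $P_1$ would give $\dot Q_N$ a pole in $\mathbb C\setminus\{0\}$. So $P_1$ is a polynomial.
\end{proof}

Here $a_3\neq0$. If $P$ has degree $j\ge1$, then $(P(Q_3))'$ has zero mean and degree $3j$, and its harmonic $3j-2$ is non-zero. So it is never the sum of a constant and a single harmonic. By \eqref{eq:resp}, Lem.~\ref{lem:luroth} therefore implies that $(\psi_N,c_N)$ is constant whenever $w_{N-2}$ and all lower weights are.

This applies to $N=4$. For $N=5$ the lemma says that $\dot Q_5$ is a multiple of $Q_3'$, which has no $\cos\theta$ term. By \eqref{eq:resp} and \eqref{eq:w3circ}, the coefficient of $\cos\theta$ in $\dot Q_5$ is $-a_1\Omega\dot\Omega$. Lem.~\ref{lem:twist} now shows that $\Gamma$ is a circle and $\Omega=0$. The previous paragraph then excludes the degree $n$ of Lem.~\ref{lem:book}.

\subsection{When $Q_3$ is even}

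Write $Q_3=q_1\cos\theta+q_3\cos3\theta$, where $q_1\neq0$. At least one of $0,\pi$ is not a global maximum. For $h$ slightly below the maximum, the component of $\{Q_3\le h\}$ containing this point is symmetric under $\theta\mapsto-\theta$.

If $Q_3$ is perturbed by $f$, Lagrange's inversion formula moves each end of this interval by
\[-\frac f{Q_3'}+\frac1{2Q_3'}\Big(\frac{f^2}{Q_3'}\Big)'+\cdots .\]
An odd $f$ does not change the length to first order.

Suppose that $\psi^\od=O(r^m)$ with $m\ge4$, and that the coefficients of weight less than $n-2$ are constant. Suppose also that the even coefficients of weight less than $N-2$ are constant. Constancy of the bounce time at order $\epsilon^{N-3}$ then gives
\begin{equation}\label{eq:second}
\dot Q_N^\ev=0\quad\text{if }N<n+m-3,\qquad
\dot Q_N^\ev=\Big(\frac{Q_m^\od\,\dot Q_n^\od}{Q_3'}\Big)'\quad\text{if }N=n+m-3 .
\end{equation}
These identities hold on an interval, and hence for all $\theta$. A product of an odd coefficient with the derivative of an odd coefficient has weight at least $n+m-4>N-2$. So $\dot Q_N^\ev$ is given by \eqref{eq:resp}.

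First take $n=m=4$. With $N=4$ we find that $\psi_4^\ev$ and $c_4$ are constant. Write $Q_4^\od=f(s)\sin4\theta$. With $N=5$, integration of \eqref{eq:second} gives
\[f\dot f\,\frac{\sin^24\theta}{Q_3'}=e(s)\sin5\theta-\tfrac14\Omega\dot\Omega\,(2q_1\sin\theta-q_3\sin3\theta)\]
for some $e(s)$. If $f\dot f\ne0$ at some $s$, there are numbers $\gamma_1,\gamma_2$ with
\[\sin^24\theta=(q_1\sin\theta+3q_3\sin3\theta)\big(\gamma_1\sin5\theta+\gamma_2(2q_1\sin\theta-q_3\sin3\theta)\big).\]
The harmonics $8,6,4,0$ give
\[3q_3\gamma_1=1,\qquad q_1\gamma_1=3q_3^2\gamma_2,\qquad \gamma_1=5q_3\gamma_2,\qquad (2q_1^2-3q_3^2)\gamma_2=1 .\]
These imply both $5q_1=3q_3$ and $q_1^2=9q_3^2$, which is impossible. Hence $f\dot f=0$, and so $\Omega\dot\Omega=0$. By Lem.~\ref{lem:twist}, $\Gamma$ is a circle and $\Omega=0$.

Now suppose that the degree $n$ of Lem.~\ref{lem:book} exists. By \eqref{eq:second} with $N=n$, $\dot Q_n$ is a multiple of $\sin n\theta$. Let $m$ be the first degree with $\psi_m^\od\not\equiv0$. Then $4\le m\le n$, and $Q_m^\od$ is a multiple of $\sin m\theta$. As in Sec.~\ref{sec:ell}, both multiples are non-zero at some $s$.

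Induction using Lem.~\ref{lem:book}, \eqref{eq:resp} and \eqref{eq:second} leads to $N=n+m-3$. The right side of \eqref{eq:second} is the derivative of a rational function of $e^{i\theta}$, so $\dot Q_N^\ev$ has no constant term. Integration gives
\[\sin m\theta\,\sin n\theta=\text{const}\cdot Q_3'\sin N\theta .\]
Since $N>n\ge m$, this fails at $\theta=\pi/N$. Thm.~\ref{thm:main}(1) is proved. \qed

\section{Analytic fields whose lines are not all closed}\label{sec:shear}

We now prove Thm.~\ref{thm:main}(2). If the lines near $\Gamma$ are closed, it follows from part (1) and analyticity. So assume that they are not.

The periods of the joint flow of $J$ and $B$ depend analytically on $p$ away from $\Gamma$. Hence $\partial_\vartheta$, $\partial_\varphi$ and $\nu_2/\nu_1$ are analytic on the punctured tube. The ratio is non-constant, so it is irrational on all but countably many surfaces.

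\subsection{From omnigenity to a circle action}

The following is the observation of Cary and Shasharina \cite{CS}. We include a proof because we have no information on the number or the type of the wells.

\begin{lemma}\label{lem:CS}
On an analytic omnigenous torus with irrational $\nu_2/\nu_1$, some non-zero integer combination of $\partial_\vartheta$ and $\partial_\varphi$ annihilates $G$.
\end{lemma}

\begin{proof}
Assume that $G$ is non-constant, with maximum $M$. We first show that no line has a local maximum of $G$ at a regular value $h$ of $G$ on the torus.

Suppose $x_0$ is one, of order $2j$. On the lines at a small distance $\alpha$ to one side, a bounce segment at level $G=h$ begins near $x_0$, at a point where $|Y|\asymp\alpha^{-1+1/(2j)}$. Its duration is bounded because the flow is minimal. Its other end is transversal for small $\alpha\neq0$ because the level curve has finitely many tangencies with $B$.

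Along a sequence $\alpha\to0$, the other ends converge to a later point $x_1$ of the original line, with $G\le h$ in between. If $G-h$ vanishes to order $l$ along the line at $x_1$, then $|Y|\asymp\alpha^{-1+1/l}$ at those ends. Lem.~\ref{lem:abel} gives $l=2j$, so $x_1$ is again a local maximum at level $h$. Iterating, a half-line stays in $\{G\le h\}$. This contradicts its density.

All values slightly below $M$ are regular, so every line meets $\{G=M\}$. This analytic set therefore contains an arc transversal to $B$, near which $G=M-z^{2j}$ for a coordinate $z$. There $Y$ is a Laurent series in $z$ whose coefficients are analytic along the arc, once the arc is shortened.

Fix a line. At each point of it where $G=M$, the function $Y$ has a Puiseux series in $M-G$, defined up to finitely many conjugates. By Lem.~\ref{lem:abel}, applied at levels tending to $M$, consecutive such points have conjugate series. The line meets the arc in a dense set. So the Laurent coefficients take finitely many values on a dense set, and are constant.

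Thus $dY\wedge dG=0$ near the arc, and hence on the torus. On each component of a regular level of $G$, the field $J-YB$ is tangent and has constant coefficients in $(\vartheta,\varphi)$. These components are therefore parallel closed straight lines, which proves the lemma.
\end{proof}

Some integer combination $u$ serves for uncountably many surfaces. By analyticity, $uG=0$ on the whole tube. The field $u$ is smooth and generates a circle action preserving $B$, $J$, $p$ and the volume.

Since $\Lie_BB^\flat=d(p+G)$, the function $u\cdot B$ is constant on lines, and hence on pressure surfaces. Consequently
\[\Lie_uB^\flat=(J\times u)^\flat+d(u\cdot B)\]
is a function of $p$ times $dp$. It is invariant under the circle action and has zero average, so it vanishes. The strain $S=\Lie_ug$ of the Euclidean metric $g$ therefore satisfies
\begin{equation}\label{eq:strain}
\tr S=0,\qquad S(B,\cdot)=0 .
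\end{equation}

\subsection{Proof of Thm.~\ref{thm:main}(2)}

We show that $S$ is flat on $\Gamma$. The periodicity of $u$ is used in a similar way near a non-null circular axis in \cite{Zhang}. In Cartesian coordinates, $S$ satisfies the Saint-Venant equations
\begin{equation}\label{eq:SV}
\partial_a\partial_bS_{cd}+\partial_c\partial_dS_{ab}=\partial_a\partial_dS_{cb}+\partial_c\partial_bS_{ad}.
\end{equation}
Expand $S$ in normal coordinates along $\Gamma$, and suppose that its first non-zero part has degree $j$. Let $S_\perp$ be the normal block, let the index $3$ denote the tangent direction, and let $a,b$ range over the normal directions.

In degree $j$, the block $S_\perp$ annihilates $\nabla^\perp\psi_2$, so it equals $q\,d\psi_2^2$ for a polynomial $q$. If $j\le1$, then $q=0$ by degree. If $j\ge2$, equation \eqref{eq:SV} gives $\partial_a\partial_bS_{33}=0$, so $S_{33}=0$. In both cases the trace condition gives $S_\perp=0=S_{33}$.

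Similarly $S_{3a}dx^a=f\,d\psi_2$ for a polynomial $f$. By \eqref{eq:SV} the curl of this form is constant. Up to sign the curl is the derivative of $f$ along the closed orbits of $\nabla^\perp\psi_2$, so it is zero. Hence
\[S_{3a}dx^a=c(s)\,d(\psi_2^l),\qquad j=2l-1,\qquad c\not\equiv0 .\]

Now consider degree $j+1$. Modulo terms of the form $c(s)$ times a polynomial with smooth coefficients, \eqref{eq:strain} and \eqref{eq:SV} give
\[S_{33}\equiv2\dot c\,\psi_2^l,\qquad \tr S_\perp\equiv-2\dot c\,\psi_2^l,\qquad S_\perp\nabla^\perp\psi_2\equiv0,\qquad
\partial_y^2S_{11}+\partial_x^2S_{22}-2\partial_x\partial_yS_{12}\equiv0 .\]
The homogeneous system for $(S_\perp,\dot c)$ has only the zero solution. Indeed, it gives $S_\perp=q\,d\psi_2^2$ and $q|\nabla\psi_2|^2=-2\dot c\,\psi_2^l$. If $\dot c\ne0$, then $|\nabla\psi_2|^2$ divides $\psi_2^l$, so $\psi_2$ is circular. Then $S_\perp$ is a non-zero multiple of $r^{2l}dr^2$, which violates the last equation. By compactness of $\Gamma$, we conclude that $|\dot c|\le C|c|$. Hence $c$ has no zero.

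Let $V$ be the radial vector field of the factor $D^2$ in Prop.~\ref{prop:hamada}. It commutes with $u$, so $S(J,V)=u(J\cdot V)$ has zero mean on every orbit of $u$. But its leading term is $2l\,(J\cdot e_3)\,c\,\psi_2^l$, which has a fixed sign. This contradiction shows that $S$ is flat on $\Gamma$.

The second derivatives of $u$ are combinations of first derivatives of $S$. So $u$ agrees to infinite order along $\Gamma$ with a Killing field $K$. This field is non-zero, because the generator of a non-trivial circle action cannot have a vanishing 1-jet. It is tangent to the closed curve $\Gamma$, which is therefore a circular orbit of $K$. The analytic quantities $[K,B]$ and $K\cdot\nabla p$ are flat on $\Gamma$, so they vanish. \qed

\section{Omnigenity without symmetry in a periodic cylinder}\label{sec:cyl}

Non-symmetric equilibria with a straight axis and plane closed field lines are known; see Salat and Kaiser \cite{SK}. We use elementary ones whose lines on each pressure surface are congruent ellipses.

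\begin{proof}[Proof of Prop.~\ref{prop:cylinder}]
Fix $\rho>1$ and let $\phi(z)=z+\frac12\sin z$. Define $X+iY=e^{-i\phi(z)}(x+iy)$ and
\[\psi=\tfrac12(X^2+\rho Y^2),\qquad B=(-\psi_y,\psi_x,0),\qquad p=-(1+\rho)\psi .\]
In each horizontal plane, $B$ is a trace-free linear field whose matrix has square $-\rho$ times the identity. Also $|B|^2=X^2+\rho^2Y^2$. Hence
\[B\cdot\nabla B=-\rho\,(x,y,0)=\nabla\big(p+\tfrac12|B|^2\big),\]
so $(B,p)$ is an equilibrium. The line $x=y=0$ is a null axis.

The divergence-free field
\[u=\partial_z+\phi'(z)(x\partial_y-y\partial_x)\]
annihilates $X$ and $Y$ and satisfies $B\times u=\nabla\psi$. It is therefore a weak quasi-symmetry.

A Killing field preserving $B$ preserves the axis, so it has the form $\alpha_1\partial_z+\alpha_2(x\partial_y-y\partial_x)$. It preserves $\psi$ only if $\alpha_1\phi'\equiv\alpha_2$, which forces $\alpha_1=\alpha_2=0$. A plane reflection preserving the axis reverses the sense in which the ellipses turn. This is excluded by $\phi'>0$.
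\end{proof}

In this example $u\cdot B=2\phi'\psi$ is not constant on pressure surfaces, so $u$ is not a strong quasi-symmetry. In the notation of Sec.~\ref{sec:planar}, $\Omega=\phi'$ and $\Pi_3=0$. Thus $Z=0$ in \eqref{eq:w3}, and the twist is unconstrained.

\section{Discussion}\label{sec:discuss}

For analytic equilibria with a null axis, Thm.~\ref{thm:main} and Prop.~\ref{prop:cylinder} decide the existence of exact omnigenity without symmetry. It is possible in a periodic cylinder and impossible about a closed curve in $\R^3$. The difference comes from the curvature of the axis, which produces a cubic term in the total pressure and so couples the twist of the cross-sections to the bounce times.

The question of \cite{Landreman} is not settled here for fields that do not vanish on the axis. For analytic fields of that kind with a dense set of irrational surfaces, the reduction of \cite{CS} leads to the Garren--Boozer theorems. The case that remains is that of a nowhere vanishing field with constant rational rotational transform. The invariant discs of Sec.~\ref{sec:planar} have no counterpart there.

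Two further restrictions should be noted. For smooth fields with closed lines, Thm.~\ref{thm:main} excludes every non-circular axis, and in particular every knotted one, but it does not exclude an asymmetry which is flat on the axis. Also, the pressure is assumed to be non-degenerate across the axis. Removing either restriction would require an additional argument.

\appendix

\section{The Gaussian integrals}\label{app}

We prove Lem.~\ref{lem:var}. Put $\kappa=\rho(\rho-1)\tau$ and $\Lambda=\lambda+\mu D$. Then
\[\kappa\lambda=\rho^2\tau-1,\qquad\kappa\mu=1-\rho\tau,\qquad \kappa\Lambda(x^iy^j)=L_{i,j}\,x^iy^j,\]
where
\[L_{i,j}=(i-1+j\rho)+\rho(\rho-i-j\rho)\tau .\]
The moments satisfy $\langle x^iy^{2j}\rangle=(2j-1)!!\,\tau^j\langle x^i\rangle$ and $\langle x^{i+2}\rangle=(i+1)\langle x^i\rangle$. For a polynomial $q$ we write $[q]=\kappa\langle q\rangle/\langle x^{N-2}\rangle$.

\subsection{First variations}

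A variation $(\eta,c,\sigma)$ of $(\psi_N,c_N,w_{N-2})$ satisfies
\[\Delta\eta=(1+\rho)Nc\,(2\psi_2)^{N/2-1}+(D+2+2\rho)\sigma .\]
It changes $I_N$ by
\[\big[\Lambda\eta+c\lambda(2\psi_2)^{N/2}-Nc(2\psi_2)^{N/2-1}-(1+\mu G_2)\sigma\big].\]
For $\eta=\operatorname{Re}(x+iy)^N/(N-1)$ this is
\[F_N=N-1+\Big(\rho^2-2N\rho-\frac{N(N-3)}2\Big)\tau+N\Big(\frac{\rho^2}2+(N-2)\rho+\frac{(N-2)(N-5)}8\Big)\tau^2+O(\tau^3),\]
where the coefficient of $\tau^2$ is asserted, and used, only for $N\ge5$.

For (a), take $\sigma=0$ and $\eta=\eta_0x^N+\eta_1x^{N-2}y^2+\cdots$. The equation for $\eta$ gives $\eta_1=N(\rho c-e)/2$. The variation is
\[(N-1)\eta_0L_{N,0}+\eta_1(N-3+2\rho)\tau+c\big(1-N+(\tfrac12N\rho-\rho^2)\tau\big)+O(\tau^2).\]
Substituting $(N-1)\eta_0=e+c$ gives the stated formula. If its first two coefficients vanish, then $e=c=0$. Then $\eta$ is an even harmonic polynomial with $\eta_0=0$, so it is zero.

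For (b), take $c=0$. Particular solutions and their variations are
\begin{align*}
\sigma&=x, & \eta&=\tfrac12(3+2\rho)xy^2, && -2+6\rho\tau+O(\tau^2),\\
\sigma&=x^3, & \eta&=\tfrac14(5+2\rho)(2x^3y^2-xy^4), && -4+(5+12\rho)\tau-\tfrac12(17\rho^2+30\rho)\tau^2+O(\tau^3),\\
\sigma&=xy^2, & \eta&=\tfrac1{12}(3+4\rho)xy^4, && -\tau+3\rho\tau^2+O(\tau^3).
\end{align*}
Adding $F_3$ to the first and $F_5$ to the second proves (b).

\subsection{Mixed second variations}

Let $a=n-2$ and $b=m-2$. We have
\[H_n=x^{a+1}y-\frac{a(a+1)}6x^{a-1}y^3+\frac{a(a^2-1)(a-2)}{120}x^{a-3}y^5-\cdots .\]
The mixed variation in $H_n$ and $H_m$ is
\[F=\big[\mu\nabla H_n\cdot\nabla H_m-(\Lambda H_n)(\Lambda H_m)\big].\]
Since $\nabla H_n\cdot\nabla H_m=r^N\cos(n-m)\theta$, we obtain, modulo $\tau^2$,
\begin{align*}
\rho(\rho-1)F={}&\rho(\rho-1)(1-\rho\tau)\Big(N-1+\frac{N-(a-b)^2}2\tau\Big)-(N-1)L_{a+1,1}L_{b+1,1}\\
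&+\frac\tau2\Big(a(a+1)(a-2+3\rho)(b+\rho)+b(b+1)(b-2+3\rho)(a+\rho)\Big)\\
={}&-\big(ab+(N-1)\rho\big)F_N-a(a+1)b(b+1)\tau .
\end{align*}
This proves (c).

For (d), let $N=n+1$ and work modulo $\tau^3$. We need
\begin{align*}
P&=\tau^{-1}[x^2y\,\Lambda H_n]=(a+2)L_{a+1,1}-\tfrac12a(a+1)L_{a-1,3}\,\tau+\tfrac18(a^2-1)(a-2)L_{a-3,5}\,\tau^2,\\
\tilde P&=\tau^{-1}[y^3\Lambda H_n]=3L_{a+1,1}\,\tau-\tfrac52(a+1)L_{a-1,3}\,\tau^2 .
\end{align*}
For $H_3=x^2y-y^3/3$, the expression for $F$ above becomes
\[\rho(\rho-1)F=\rho(\rho-1)(1-\rho\tau)\Big(a+2-\frac{a^2-3a-2}2\tau+\frac{(a+1)(a^2-11a+22)}8\tau^2\Big)-L_{2,1}P+\tfrac13L_{0,3}\tilde P .\]
Adding $(a+(a+2)\rho)F_N$ gives the second vector in (d), multiplied by $\rho(\rho-1)$.

The parameter $k_2$ adds $y$ to $w$ and $\Sigma$ to $\psi$. By \eqref{eq:GS}, the variation $H_n$ is then accompanied by $yH_n/2$ in degree $n+1$. The mixed variation is
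\[F=\big[\tfrac12\Lambda(yH_n)+y(\lambda-\mu D)H_n+\mu\nabla\Sigma\cdot\nabla H_n-(\Lambda\Sigma-\mu yG_2)\Lambda H_n\big].\]
Here $\kappa(\Lambda\Sigma-\mu yG_2)=\rho(1-\tau)x^2y+\frac12\rho(\rho-1)y^3$. Therefore
\begin{align*}
(\rho-1)F={}&(\rho-1)\Big\{a+2+\frac{a(2-a)-(2a+1)\rho}2\,\tau+(a+1)\frac{(a-2)(a-7)+(4a-26)\rho}8\,\tau^2\Big\}\\
&-(1-\tau)P-\tfrac12(\rho-1)\tilde P .
\end{align*}
Adding $(a+1)F_N$ gives the first vector in (d), multiplied by $\rho-1$.

The determinant of the two vectors is a non-zero multiple of
\[18\rho^4+(24a-12)\rho^3+(12a^2+2a+2)\rho^2+a(a-2)\big((3a+7)\rho-a-3\big),\]
which is positive for $a\ge2$ and $\rho\ge1$. \qed

\end{document}
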